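# One matroid with deformation obstructions of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that for every $m\ge3$, some matroid of rank $m$ and corank three has $m$ first-order deformations whose proper subcollections integrate, while a specified joint jet is obstructed at order $m$. We show that one graphic matroid with six elements works for all $m$, over every field, and that no choice of jet avoids the obstruction. For an arbitrary matroid, we also give determinantal equations for the deformations of nonpositive multidegree. For classes of these degrees, the equations determine the exact order of the first unavoidable obstruction, even when ungraded lifts are allowed.

## 1. Previous and new results

Let $k$ be any field and $M$ a matroid on a finite set $E$. Put $S=k[x_e:e\in E]$ and $x^C=\prod_{e\in C}x_e$. The Stanley–Reisner ring is $R=S/I$, where $I$ is generated by the $x^C$ for circuits $C$. Its space $T^1(R)$ of first-order deformations has a fine $\mathbb Z^E$-grading.

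Write $k[\mathbf t]=k[t_1,\dots,t_m]$ and $\mathfrak m=(t_1,\dots,t_m)$. Classes $\eta_1,\dots,\eta_m\in T^1(R)$ define a deformation over $k[\mathbf t]/\mathfrak m^2$. We say that they **integrate** if this deformation extends to a flat family over $k[\mathbf t]$. Their **obstruction order** is
$$
\operatorname{ord}(\eta_1,\dots,\eta_m)=\inf\{r:\text{ the deformation has no lift to }k[\mathbf t]/\mathfrak m^{r+1}\}.
$$
This definition involves neither a grading nor a choice of intermediate jet.

### The best previous result

Matroids of corank at most two are unobstructed, by Constantinescu, Klein, Nguyen, Singh and Venturello [2, Proposition 21]. To my knowledge, the strongest result on higher obstructions is the following.

**Theorem (Wang [7, Theorem 1.1]).** *For every $m\ge3$ there is a connected cosimple matroid of rank $m$ and corank three, with classes $\eta_i\in T^1_{-\mathbf e_i}$ for $1\le i\le m$, such that every proper subcollection integrates. The classes extend to a flat family over $k[\mathbf t]/(t_1\cdots t_m)$. The reduction of this particular family modulo $\mathfrak m^m$ has no lift modulo $\mathfrak m^{m+1}$.*

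Here the matroid has $m+3$ elements, and the obstructed jet is shown to be unique only among fine-graded jets. Wang asks whether the first unavoidable order can be determined from the first-order classes without imposing the grading [7, §20, Question 3].

### A single matroid

Let $M_0$ be the graphic matroid of a four-cycle in which one edge has been tripled. It is connected, of rank three and corank three, and its ring is
$$
R_0=k[x_1,x_2,x_3,y,z,w]\big/(x_1x_2,\ x_1x_3,\ x_2x_3,\ x_1yzw,\ x_2yzw,\ x_3yzw).
$$

**Theorem A.** *For every field $k$ and every $m\ge3$, there are linearly independent classes $\eta_1,\dots,\eta_m\in T^1(R_0)$ such that:*

1. *every proper subcollection integrates, so all pairwise cup products vanish;*
2. $\operatorname{ord}(\eta_1,\dots,\eta_m)=m$;
3. $\operatorname{ord}(\eta_1+\dots+\eta_m)=m$.

Thus the ground set has six elements in place of $m+3$, every jet with the given first-order classes is obstructed, and one parameter suffices to detect the obstruction. Corank three is optimal by [2]. For comparison, at a point of a $k$-scheme of finite type, the finite obstruction orders of tangent vectors are bounded, by Greenberg's approximation theorem [3].

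The classes in Theorem A are not all fine-homogeneous, $M_0$ is not cosimple, and no family over $k[\mathbf t]/(t_1\cdots t_m)$ is asserted. Corollary C below strengthens Wang's theorem while keeping these three features. It also shows that the matroid must grow if the classes are to have Wang's degrees.

### All matroids

Let $N=M^*$ have rank $s$. From now on, ranks of subsets, spanning sets, flats and parallel classes refer to $N$. The circuits of $M$ are the complements of the hyperplanes of $N$. A **coline** is a flat of rank $s-2$. Let $p(B)$ be the number of parallel classes meeting $B$.

For a hyperplane $H$ and $B\subseteq E\setminus H$, put, as in [7],
$$
\mathcal G_B(H)=\{\text{colines }G\subset H:\ G\cup B\text{ spans}\}.
$$

A **coefficient system** over a $k$-algebra $A$ consists of elements $c_{H,B}\in A$, for hyperplanes $H$ and nonempty $B\subseteq E\setminus H$. Set $c_{H,\varnothing}=1$, and set $c_{H,B}=0$ if $B$ meets $H$. Define
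$$
f_H=\sum_{B\subseteq E\setminus H}c_{H,B}\,x^{E\setminus(H\cup B)}.
$$
The system is **admissible** if the monomials outside $I$ form an $A$-basis of $A[x]/(f_H)$.

Let $G\subset H$ be a coline and $B\subseteq E\setminus H$. Let $K_1,\dots,K_r$ be the hyperplanes that contain $G$ and meet $B$. The sets $B_j=B\cap K_j$ partition $B$. Put
$$
D_{G,H}(B)=\det\bigl(c_{H,B_j}-c_{K_i,B_j}\bigr)_{1\le i,j\le r}.
$$

Let $V$ be the affine space with coordinates $c_{H,B}$ for $\operatorname{rk}B=1$. Suppose $\operatorname{rk}B=2$ and $G\in\mathcal G_B(H)$. Two nonparallel elements of $B$ then span together with $G$, so the $B_j$ are the parallel classes of $B$. Hence $D_{G,H}(B)$ is a form of degree $p(B)$ on $V$. Define $X_M\subseteq V$ by
$$
D_{G,H}(B)-D_{G',H}(B)=0\qquad\bigl(\operatorname{rk}B=2,\quad G,G'\in\mathcal G_B(H)\bigr).\tag{1}
$$

Call a class **purely negative** if all its fine degrees lie in $-\mathbb N^E$. By Lemma 2 below, $V(k)$ is the purely negative part of $\operatorname{Hom}_S(I,R)$. It therefore represents every purely negative class.

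**Theorem B.** *Let $M$ be any matroid.*

1. *For every $k$-algebra $A$, retaining only the coordinates with $\operatorname{rk}B=1$ is a bijection from admissible coefficient systems to $X_M(A)$.*
2. *Let $v_1,\dots,v_m\in V(k)$ represent $\eta_1,\dots,\eta_m$. Then $\operatorname{ord}(\eta_1,\dots,\eta_m)$ is the least degree of an equation (1) that fails at $\sum t_iv_i$. If none fails, the classes integrate.*

Part 2 answers Wang's question for all purely negative classes of all matroids. For $M=U_{1,n}$, equations (1) are the classical quadrics for deformations of the coordinate axes, due to Rim and others; see [6].

**Corollary C.** *Wang's theorem holds with a connected cosimple matroid of corank three and rank $m-1$, and with the stronger conclusion*
$$
\operatorname{ord}(\eta_1,\dots,\eta_m)=\operatorname{ord}(\eta_1+\dots+\eta_m)=m.
$$
*This size is optimal: no matroid on fewer than $m+2$ elements has purely negative classes of obstruction order $m$.*

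Every line of $M_0^*$ has just two parallel classes, so purely negative classes of $R_0$ have order $2$ or $\infty$. Theorem A therefore needs a different mechanism from Wang's. We reduce it to lifting a singular $2\times2$ matrix along the powers of $yzw$.

## 2. The lifting calculus

Call a monomial **standard** if it is not in $I$. This holds exactly when the variables absent from it form a spanning set of $N$. We identify $R$ with the span of the standard monomials. Two hyperplanes are **adjacent** if they meet in a coline.

**Lemma 1.** *Any two hyperplanes $H,H'$ are joined by a chain of successively adjacent hyperplanes containing $H\cap H'$.*

*Proof.* If $H\ne H'$, choose a coline $G$ with $H\cap H'\subseteq G\subset H$, and choose $e\in H'\setminus H$. The hyperplane $\operatorname{cl}(G\cup e)$ is adjacent to $H$ and has strictly larger intersection with $H'$. Iterate. ∎

Let $\mathcal F=\bigoplus_H Se_H$, and define the graded map $f^0:\mathcal F\to S$ by $e_H\mapsto x^{E\setminus H}$. The pairwise syzygies of monomials generate all their syzygies. By Lemma 1, $\ker f^0$ is therefore generated, over any coefficient ring, by
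$$
\rho_{HK}=x^{H\setminus G}e_H-x^{K\setminus G}e_K\qquad(G=H\cap K\text{ a coline}).
$$

Put $C^1=\operatorname{Hom}_S(\mathcal F,R)$. Let $C^2$ be the graded module of $R$-valued functions on the set of these generators, and let $\partial:C^1\to C^2$ be evaluation. Then $Z=\ker\partial=\operatorname{Hom}_S(I,R)$, and $T^1(R)$ is the quotient of $Z$ by derivations.

A **monomial cochain** sends one $e_H$ to a standard monomial $\mu$ and the other basis vectors to zero. The negative support of its degree is the nonempty set $B\subseteq E\setminus H$ of variables of $x^{E\setminus H}$ absent from $\mu$. The next lemma is a form of the description of $T^1$ by Brehm and Constantinescu [1]; compare [7, §17].

**Lemma 2.** *The monomial cochains with $\operatorname{rk}B=1$ form a basis of $Z$.*

*Proof.* The variables absent from $\mu$ form a spanning set $B\cup H'$, where $H'\subseteq H$. For a coline $G\subset H$, those absent from $x^{H\setminus G}\mu$ form $B\cup(H'\cap G)$. If $\operatorname{rk}B=1$, this set never spans, so the cochain lies in $Z$.

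Otherwise $\operatorname{rk}B\ge2$, since all loops lie in $H$. Choose a basis of $N/B$ inside $H'$. It has at most $s-2$ elements, so it lies in a coline $G\subset H$, and then $x^{H\setminus G}\mu$ is standard. Let $K\supset G$ be a hyperplane meeting $B$. Every cochain of the given degree vanishes on $e_K$. Hence a homogeneous cochain involving our monomial cochain is nonzero on $\rho_{HK}$. ∎

Let $A$ be a local Artinian $k$-algebra with residue field $k$. Every embedded deformation of $R$ over $A$ is free on the standard monomials. Its ideal is thus the image $J_\tau$ of $f=f^0+\tau$ for a unique $\tau\in C^1\otimes\mathfrak m_A$. Any abstract lift of an embedded deformation can be embedded compatibly, by lifting the variables. So it suffices to study embedded lifts.

A **graded series** is a formal sum $\sum_{j\ge1}\Psi_j(\tau,\dots,\tau)$, where each $\Psi_j$ is $k$-multilinear and adds fine degrees. We evaluate it by extending scalars to $A$. No grading on $A$ is used.

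**Lemma 3.** *There is a graded series $\Psi$ from $C^1$ to $C^2$, with linear term $\partial$, such that $A[x]/J_\tau$ is flat exactly when $\Psi(\tau)=0$.*

*Proof.* Choose a graded $k$-linear map $\sigma:S\to\mathcal F$ that kills the standard monomials and satisfies $f^0\sigma=\mathrm{id}$ on $I$. Then $\pi=1-f^0\sigma$ is the projection onto $R$. For $\rho=\rho_{HK}$, put
$$
\psi=\sum_{j\ge0}(-\tau\sigma)^j\tau(\rho),\qquad \Psi(\tau)(\rho)=\pi\psi .
$$
Since $\psi+\tau\sigma\psi=\tau(\rho)$, we have $f(\rho-\sigma\psi)=\pi\psi$. If the quotient is flat, this combination of standard monomials in $J_\tau$ is zero. Conversely, if all these values vanish, every syzygy lifts, which is the usual criterion for flatness [4, Appendix A]. ∎

Let $A'\to A$ be a surjection of such algebras whose kernel $\mathfrak k$ satisfies $\mathfrak m_{A'}\mathfrak k=0$. Let $f'=f^0+\tau'$ lift a flat family over $A$. Given $\rho\in\ker f^0$, lift it to $\rho'$ with $f'(\rho')\in S\otimes\mathfrak k$, and reduce this value modulo $I$. The result is independent of $\rho'$ and defines the usual $S$-linear **obstruction cocycle**
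$$
o:\ker f^0\longrightarrow R\otimes\mathfrak k .
$$
Its values on the $\rho_{HK}$ are $\Psi(\tau')$. For $\xi\in C^1\otimes\mathfrak k$ we have $\Psi(\tau'+\xi)=\Psi(\tau')+\partial\xi$. So the family lifts flatly exactly when the class of $o$ in $(C^2/\partial C^1)\otimes\mathfrak k$ vanishes.

## 3. Proof of Theorem A

Throughout this section, $P=k[y,z,w]$ and $g=yzw$. The parallel classes of $M_0^*$ are $\{x_1\},\{x_2\},\{x_3\}$ and $\{y,z,w\}$.

### 3.1. Singular matrices give deformations

**Lemma 4.** *Let $A$ be a $k$-algebra, $\Lambda=A[y,z,w]$, $\epsilon\in A[w]$ and $u=g-\epsilon$. Suppose $a,b,c,d\in\Lambda$ satisfy $ad-bc\in(u)$. Then the quotient of $\Lambda[x_1,x_2,x_3]$ by*
$$
u(x_1-b),\quad u(x_2-c),\quad ux_3,\quad (x_1-a)x_3,\quad (x_2-d)x_3,\quad x_1x_2-bc\tag{2}
$$
*is a free $A$-module.*

*Proof.* The module $\Lambda/(u)$ is free over $A$, because $u$ is monic with leading monomial $g$ in the lexicographic order $y>z>w$.

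Grade the quotient by the degree in $x_3$. Each positive-degree part is $\Lambda/(u,ad-bc)=\Lambda/(u)$. The degree-zero part is $Q/u\mathfrak p$, where
$$
Q=\Lambda[x_1,x_2]/(x_1x_2-bc),\qquad \mathfrak p=(x_1-b,\,x_2-c).
$$
The elements $1$, $x_1^j-b^j$ and $x_2^j-c^j$, for $j\ge1$, form a $\Lambda$-basis of $Q$. Those other than $1$ form a basis of $\mathfrak p$, the kernel of evaluation at $(b,c)$. Thus $Q/u\mathfrak p$ is a direct sum of $\Lambda$ and copies of $\Lambda/(u)$. ∎

### 3.2. Deformations give singular matrices

Let $\phi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ be a matrix over $P$ in which no monomial is divisible by $g$. In (2), take
$$
A=k[t]/(t^2),\qquad \epsilon=t,\qquad (a,b,c,d)=t(\alpha,\beta,\gamma,\delta).
$$
This defines a class $\eta_\phi\in T^1(R_0)$.

**Proposition 5.** *If $\eta_\phi$ has any lift to $k[t]/(t^{l+2})$, then there is a matrix $\tilde\phi$ over $P$ with*
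$$
\tilde\phi\equiv\phi\pmod g,\qquad \det\tilde\phi\equiv0\pmod{g^l}.
$$

*Proof.* Let $J=J_\tau$ be a lift over $A=k[t]/(t^{l+2})$, and write $\tau=\sum_{\nu\ge1}t^\nu\tau_\nu$. The cochain $\tau_1$ is
$$
\begin{aligned}
gx_1&\mapsto-x_1-g\beta,& gx_2&\mapsto-x_2-g\gamma,& gx_3&\mapsto-x_3,\\
x_1x_3&\mapsto-\alpha x_3,& x_2x_3&\mapsto-\delta x_3,& x_1x_2&\mapsto0.
\end{aligned}\tag{3}
$$

**Step 1: a normal form.** Let $\Sigma$ be the monoid of fine degrees whose three $x$-coordinates are nonpositive. All degrees of $\tau_1$ lie in $\Sigma$. We change coordinates to make the same true of every $\tau_\nu$.

Suppose this holds below some $\nu\ge2$, and let $\xi$ be the part of $\tau_\nu$ with degrees outside $\Sigma$. The coefficient of $t^\nu$ in $\Psi(\tau)=0$ is $\partial\tau_\nu$ plus terms with degrees in $\Sigma$. Hence $\partial\xi=0$.

By Lemma 2, a monomial cochain in $Z$ sends $x_ix_j$ to a multiple of $x_i$ or $x_j$, or sends $gx_j$ to a multiple of $g$ or $x_j$. A standard multiple of $g$ lies in $P$ and gives a degree in $\Sigma$. A standard multiple of $x_j$ lies in $P[x_j]$. Therefore $\xi$ is a sum of cochains of two types, with $h\in x_jP[x_j]$ and all other values zero:
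$$
\text{(I)}\quad x_ix_j\mapsto hx_j,\qquad\qquad \text{(II)}\quad gx_j\mapsto hx_j .
$$
Note that $gh\in I$, and that $x_ih\in I$ for $i\ne j$.

The substitution $x_i\mapsto x_i+t^\nu h$ adds exactly the cochain (I) to $\tau_\nu$ and preserves the lower coefficients.

For (II), put $\omega=1+t^{\nu-1}h$. Substitute $y\mapsto\omega y$, and divide the three generators lifting $gx_1,gx_2,gx_3$ by the unit $\omega$. This preserves $f^0$. Modulo $t^{\nu+1}$, it also preserves every $t^q\tau_q$ with $q\ge2$. The change in $t\tau_1$ is divisible by $t^\nu$. By (3), its $t^\nu$-coefficient modulo $I$ is the cochain (II) plus
$$
x_1x_3\mapsto-hy\frac{\partial\alpha}{\partial y}x_3,\qquad x_2x_3\mapsto-hy\frac{\partial\delta}{\partial y}x_3 .
$$
These extra terms vanish if $j\ne3$ and have type (I) if $j=3$.

Both substitutions are automorphisms, since $t$ is nilpotent. We can thus remove the type (II) terms of $\xi$ and then all type (I) terms. This completes the induction.

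**Step 2: a determinant.** Put $\Lambda=A[y,z,w]$. By Step 1, $J$ has generators
$$
f_i=u_ix_i+v_i,\qquad f_{ij}=(x_i-a_{ij})(x_j-a_{ji})-d_{ij},
$$
with all coefficients in $\Lambda$. Modulo $t^2$,
$$
u_i\equiv g-t,\quad v_1\equiv-tg\beta,\quad v_2\equiv-tg\gamma,\quad a_{13}\equiv t\alpha,\quad a_{23}\equiv t\delta,\quad a_{12}\equiv a_{21}\equiv0 .
$$
Each $u_i$ is a nonzerodivisor in $\Lambda$ and in $\Lambda/(t^2)$. We use the following observation.

$(\ast)$ *An element of $J$ of degree at most one in $x_1,x_2,x_3$ is a $\Lambda$-linear combination of $f_1,f_2,f_3$.*

Indeed, $u_i\equiv g$ modulo the nilpotent element $t$. After subtracting $\Lambda$-multiples of the $f_i$, we may therefore assume that the coefficient of each $x_i$ has no monomial divisible by $g$. What remains is a combination of standard monomials in $J$, so it is zero.

Apply $(\ast)$ to
$$
(x_2-a_{21})f_1-u_1f_{12}=(u_1a_{12}+v_1)(x_2-a_{21})+u_1d_{12}.
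$$
This involves neither $x_1$ nor $x_3$, so it equals $-bf_2$ for some $b\in\Lambda$. Comparing coefficients of $x_2$, and then setting $x_2=a_{21}$, gives
$$
u_1a_{12}+v_1=-bu_2,\qquad u_1d_{12}=-b(u_2a_{21}+v_2).
$$
Symmetrically, $u_2a_{21}+v_2=-cu_1$ for some $c\in\Lambda$. It follows that $d_{12}=bc$, and that $b\equiv t\beta$ and $c\equiv t\gamma$ modulo $t^2$.

Put $a=a_{13}-a_{12}$ and $d=a_{23}-a_{21}$. Then
$$
f_{12}=(ad-bc)+(x_1-a_{13})(x_2-a_{21})+a(x_2-a_{23}).
$$
Consequently the element
$$
(x_3-a_{31})f_{12}-(x_2-a_{21})f_{13}-af_{23}
$$
has degree at most one in the $x_i$, and its coefficient of $x_3$ is $ad-bc$. By $(\ast)$,
$$
ad-bc\in(u_3),\qquad \begin{pmatrix}a&b\\c&d\end{pmatrix}\equiv t\phi\pmod{t^2}.\tag{4}
$$

**Step 3: eliminating $t$.** Write $u_3=g-tU(t)$, with $U\in P[t]$ and $U(0)=1$. In $P/(g^{l+2})$ the ideal $(g)$ is nilpotent, so iteration from $0$ solves $t=g/U(t)$. The solution $t^*$ is $g$ times a unit. Hence $t\mapsto t^*$ defines a $P$-algebra map
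$$
\Lambda/(u_3)\longrightarrow P/(g^{l+2}).
$$
It sends the matrix in (4) to $t^*\tilde\phi$, for some matrix $\tilde\phi$ over $P$ congruent to $\phi$ modulo $g$. Therefore $g^2\det\tilde\phi\in(g^{l+2})$. ∎

### 3.3. A matrix that lifts exactly $n$ times

The next construction is in the spirit of Spivakovsky's example of the failure of strong approximation along a nonmaximal ideal [5].

Fix $n\ge1$. Choose distinct monic irreducible polynomials $q_0,\dots,q_n\in k[w]$, all different from $w$. This is possible over every field. Put
$$
\zeta=zw,\qquad \alpha_i=y^n+q_0q_i\quad(1\le i\le n),
$$
so that $g=y\zeta$. By Eisenstein's criterion, the $\alpha_i$ are pairwise nonassociate primes of $k[y,w]$. Define
$$
\phi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\alpha_1\cdots\alpha_n&q_0\zeta\\ q_0^{\,n-1}q_1\cdots q_n\,\zeta^{n-1}&\zeta^n\end{pmatrix}.\tag{5}
$$
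No monomial of $\phi$ is divisible by $g$, and
$$
\det\phi=\zeta^n\bigl(\alpha-\alpha|_{y=0}\bigr)\in(g^n).\tag{6}
$$

**Lemma 6.** *No matrix $\tilde\phi$ over $P$ satisfies both $\tilde\phi\equiv\phi\pmod{yz}$ and $z^{n+1}\mid\det\tilde\phi$.*

*Proof.* Suppose such matrices exist, and mark their entries with tildes. Since $\tilde\gamma|_{y=0}=\gamma$, the $z$-adic order $j$ of $\tilde\gamma$ is at most $n-1$. Choose $\tilde\phi$ with $j$ maximal.

Write $\tilde\beta=z\beta'$ and $\tilde\gamma=z^j\gamma'$. As $z\nmid\tilde\alpha$, the determinant condition gives $\tilde\delta=z^{j+1}\delta'$. Divide the determinant by $z^{j+1}$ and set $z=0$, denoting this specialization by a bar. Since $j+1<n+1$, we obtain
$$
\alpha\,\overline{\delta'}=\overline{\beta'}\;\overline{\gamma'}\qquad\text{in }k[y,w].
$$
No $\alpha_i$ divides $\overline{\beta'}$, since setting $y=0$ would give $q_0q_i\mid q_0w$. Hence $\overline{\gamma'}=\alpha h$ for some $h\in k[y,w]$.

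If $j=n-1$, setting $y=0$ gives
$$
q_0^{\,n}q_1\cdots q_n\ \big|\ q_0^{\,n-1}q_1\cdots q_nw^{n-1},
$$
which is false.

So $j<n-1$. Then $n\ge2$, so $z\mid\tilde\gamma$ and $j\ge1$. Moreover $\overline{\gamma'}$ vanishes at $y=0$, so $y\mid h$. Subtract $z^jh$ times the first row of $\tilde\phi$ from the second. This preserves the determinant and the congruence modulo $yz$, but increases $j$. That contradicts maximality. ∎

### 3.4. The classes

Let $n=m-2$, and take $\phi$ from (5). The $n$ polynomials $q_1\cdots q_n/q_i$ generate the unit ideal of $k[w]$. Choose $h_i$ divisible by $q_1\cdots q_n/q_i$ with $h_1+\dots+h_n=1$. In (2), set
$$
\epsilon=\sum_{i=1}^nt_ih_i,\qquad (a,b)=t_{m-1}(\alpha,\beta),\qquad (c,d)=t_m(\gamma,\delta).\tag{7}
$$

**The order is at least $m$.** By (6), $ad-bc$ is a multiple of $t_{m-1}t_mg^n$. Modulo $u$, this element equals $t_{m-1}t_m\epsilon^n$, whose coefficients lie in $\mathfrak m^m$. Lemma 4 therefore gives a deformation of $R_0$ over $k[\mathbf t]/\mathfrak m^m$. Let $\eta_1,\dots,\eta_m$ be its first-order classes.

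**The order is at most $m$.** Setting all $t_i=t$ gives $\epsilon=t$, so $\sum\eta_i=\eta_\phi$. By Proposition 5, a lift of this class to $k[t]/(t^{m+1})$ would give $\tilde\phi\equiv\phi\pmod g$ with $g^{n+1}\mid\det\tilde\phi$. Lemma 6 excludes this. Hence
$$
m\le\operatorname{ord}(\eta_1,\dots,\eta_m)\le\operatorname{ord}(\eta_1+\dots+\eta_m)\le m .
$$

**Proper subcollections integrate.** It suffices to set one parameter equal to zero and work over the polynomial ring in the others. If $t_{m-1}=0$ or $t_m=0$, then $ad-bc=0$, and Lemma 4 applies.

Suppose $t_i=0$ with $i\le n$. Then $\epsilon=q_i\epsilon'$, where $\epsilon'$ is linear in the parameters. Put
$$
\gamma^*=q_i\zeta^{n-1}\alpha/\alpha_i .
$$
If $n=1$, then $\gamma^*=\gamma$. If $n\ge2$, then $\gamma^*-\gamma$ is divisible by both $y$ and $\zeta$. In either case $\gamma^*=\gamma+g\lambda$ for some $\lambda\in P$. Define
$$
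\hat\beta=\beta+y^{n-1}\epsilon',\qquad \hat\gamma=\gamma+\epsilon\lambda .
$$
Modulo $u=y\zeta-\epsilon$, we have $q_i\hat\beta\equiv\alpha_i\zeta$ and $\hat\gamma\equiv\gamma^*$. Thus
$$
\hat\beta\hat\gamma\equiv\alpha\zeta^n=\alpha\delta\pmod u .
$$
Replace $\beta,\gamma$ by $\hat\beta,\hat\gamma$ in (7). This changes nothing modulo $\mathfrak m^2$, and Lemma 4 now gives a flat family over the whole polynomial ring.

**Linear independence.** If one class were a linear combination of the others, a linear change of parameters in a family for those others would integrate all $m$ classes. This is impossible, so Theorem A is proved. ∎

## 4. Proof of Theorem B

### 4.1. Admissible systems

For a coefficient system, a coline $G\subset H$, and $B\subseteq E\setminus H$, define the **defect**
$$
\Delta_{G,H}(B)=c_{H,B}-D_{G,H}(B).
$$
Set $\Delta_{G,H}(B)=0$ if $B$ meets $H$. If $G\cup B$ does not span, the determinant has size at most one and the defect is identically zero.

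Fix $G$. We use a Hilbert–Burch type construction. Define a square matrix $L$, indexed by the hyperplanes containing $G$, by
$$
L_{HH}=x^{H\setminus G},\qquad L_{HK}=-\sum_{\varnothing\ne B\subseteq K\setminus G}c_{H,B}\,x^{K\setminus(G\cup B)}\quad(H\ne K).
$$
Let $f^G_H$ be the determinant obtained by replacing column $H$ with the all-ones vector $\mathbf 1$. Cramer's rule gives $Lf^G=(\det L)\mathbf 1$.

Expand $f_H^G$ multilinearly in its columns, using the notation $K_i,B_j$ of Section 1. The coefficient of $x^{E\setminus(H\cup B)}$ is the determinant with rows $H,K_1,\dots,K_r$ and columns $\mathbf 1,-c_{\bullet,B_1},\dots,-c_{\bullet,B_r}$. Subtracting row $H$ from the other rows turns it into $D_{G,H}(B)$. So the vector $\Delta^G=f-f^G$ has entries
$$
\Delta^G_H=\sum_B\Delta_{G,H}(B)\,x^{E\setminus(H\cup B)},
$$
and
$$
(Lf)_H-(Lf)_K=(L\Delta^G)_H-(L\Delta^G)_K.\tag{8}
$$

**Lemma 7.** *A coefficient system is admissible if and only if all its defects vanish.*

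*Proof.* Suppose the defects vanish. Then (8) expresses $x^{H\setminus G}f_H-x^{K\setminus G}f_K$ as a sum of multiples of generators whose leading monomials properly divide $x^{E\setminus G}$. The $\rho_{HK}$ generate the syzygies of the leading monomials. Buchberger's criterion, which holds for monic polynomials over any ring, gives admissibility.

Conversely, suppose the system is admissible and some defect at $G$ is nonzero. Choose an inclusion-minimal $B$ with $\Delta_{G,H}(B)\ne0$ for some $H\supset G$. Choose a hyperplane $K\supset G$ meeting $B$.

Every monomial on the right of (8) has the form $x^{E\setminus(G\cup B'\cup B'')}$. Here $B''$ indexes a nonzero defect, $B'$ is disjoint from $B''$, and $B'$ is empty exactly for terms from the diagonal of $L$. These monomials are standard, because $G\cup B''$ spans. The left side lies in the ideal, so the right side is zero. But by minimality, its coefficient of $x^{E\setminus(G\cup B)}$ is
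$$
\Delta_{G,H}(B)-\Delta_{G,K}(B)=\Delta_{G,H}(B)\ne0 .
$$
This is a contradiction. ∎

Now let $A'$ and $\mathfrak k$ be as at the end of Section 2. Take a system with coefficients in $\mathfrak m_{A'}$ and all defects in $\mathfrak k$. It is admissible modulo $\mathfrak k$. The difference of rows $H$ and $K$ of $L$ lifts $\rho_{HK}$. Since $\mathfrak m_{A'}\mathfrak k=0$, equation (8) shows that the part $o_B$ of the obstruction cocycle in degree $-\mathbf 1_B$ satisfies
$$
o_B(\rho_{HK})=\bigl(\Delta_{G,H}(B)-\Delta_{G,K}(B)\bigr)x^{E\setminus(G\cup B)}\tag{9}
$$
when $G=H\cap K$ avoids $B$. If $G$ meets $B$, the value is zero.

**Lemma 8.** *In this situation, fix $H$ and a nonempty $B\subseteq E\setminus H$. Then $\Delta_{G,H}(B)$ is independent of $G\in\mathcal G_B(H)$ in each of the following cases:*

1. *$o_B$ is a coboundary;*
2. $\operatorname{rk}B\ge3$.

*Proof.* Fix $b\in B$.

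(1) Write $o_B=\partial\xi$, with $\xi$ of degree $-\mathbf 1_B$ and $\xi(e_H)=\lambda x^{E\setminus(H\cup B)}$. For $K=\operatorname{cl}(G\cup b)$ we have $\xi(e_K)=0$. The monomial in (9) is standard, so $\Delta_{G,H}(B)=\lambda$.

(2) First suppose that $F=G\cap G'$ has rank $s-3$ and that $F\cup B$ spans. Put
$$
K=\operatorname{cl}(G\cup b),\qquad K'=\operatorname{cl}(G'\cup b),\qquad G''=K\cap K'=\operatorname{cl}(F\cup b).
$$
Apply $o_B$ to the identity
$$
x^{G\setminus F}\rho_{HK}-x^{G'\setminus F}\rho_{HK'}+x^{G''\setminus F}\rho_{KK'}=0 .
$$
The last term contributes zero, since $b\in G''$. We obtain
$$
\bigl(\Delta_{G,H}(B)-\Delta_{G',H}(B)\bigr)x^{E\setminus(F\cup B)}=0 .
$$
This monomial is standard, so the two defects agree.

By Lemma 1 applied to $N|H$, the defect is therefore constant on the colines in $H$ containing any fixed basis of $N/B$. Every $G\in\mathcal G_B(H)$ contains such a basis. We finish with the exchange argument of [7, §17]. The bases of $N/B$ inside $H$ are connected by single exchanges. Two bases related by one exchange have a union of size $s-\operatorname{rk}B+1\le s-2$, so they lie in a common coline in $H$. Thus all the constants agree. ∎

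**Proof of Theorem B(1).** Let $\mathcal Q$ be the polynomial ring on all the $c_{H,B}$, graded by $\deg c_{H,B}=|B|$. Let $\mathfrak n$ be its irrelevant ideal and $\mathfrak c$ the homogeneous ideal generated by the defects. By Lemma 7, $\mathcal Q/\mathfrak c$ represents admissible systems.

Apply Lemma 8(2) with
$$
A'=\mathcal Q/(\mathfrak n\mathfrak c+\mathfrak n^{|E|+1}),\qquad \mathfrak k=\mathfrak cA' .
$$
For $\operatorname{rk}B\ge3$ and $G,G'\in\mathcal G_B(H)$, the difference $\Delta_{G,H}(B)-\Delta_{G',H}(B)$ vanishes in $A'$. Its degree is $|B|\le|E|$, so it lies in $\mathfrak n\mathfrak c$.

For every $(H,B)$ with $\operatorname{rk}B\ge2$, choose one $G\in\mathcal G_B(H)$. Such a coline exists, as in the proof of Lemma 2. By the graded Nakayama lemma, $\mathfrak c$ is generated by the chosen defects and the polynomials (1). Each chosen defect has the form
$$
c_{H,B}-(\text{a polynomial in coordinates indexed by proper subsets of }B).
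$$
These generators successively eliminate all coordinates with $\operatorname{rk}B\ge2$. What remains is the coordinate ring of $X_M$. ∎

### 4.2. Independence of the jet

**Lemma 9.** *Let $p(B)=r\ge2$. Two embedded deformations over $k[\mathbf t]/\mathfrak m^r$ that agree modulo $\mathfrak m^2$ have the same obstruction class in degree $-\mathbf 1_B$ for lifting to $k[\mathbf t]/\mathfrak m^{r+1}$.*

*Proof.* We use the standard Kuranishi construction. Choose a graded splitting $C^1=Z\oplus W$ and a graded linear map $\chi:C^2\to W$ with $\chi\partial|_W=\mathrm{id}$. If $\Psi(\tau)=0$ and $\theta$ is the $Z$-component of $\tau$, then
$$
\tau=\theta-\chi\sum_{j\ge2}\Psi_j(\tau,\dots,\tau).
$$
Iteration gives $\tau=\Gamma(\theta)$ for a fixed graded series $\Gamma$.

Lift $\theta$ to $\theta'\in Z\otimes\mathfrak m/\mathfrak m^{r+1}$. Then $\Gamma(\theta')$ lifts $\tau$, so the obstruction is represented by the graded series
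$$
\Psi(\Gamma(\theta'))=\sum_j\kappa_j(\theta',\dots,\theta').
$$
By Lemma 2, the negative support of each degree of $Z$ lies in one parallel class. So the terms with $j<r$ have no component of degree $-\mathbf 1_B$. The terms with $j>r$ vanish modulo $\mathfrak m^{r+1}$. The term with $j=r$ depends only on $\theta$ modulo $\mathfrak m^2$. ∎

**Proof of Theorem B(2).** Put $v=\sum t_iv_i$. In an admissible system extending $v$, the coordinates with $\operatorname{rk}B\ge2$ are given recursively by determinants of size at least two. They therefore lie in $\mathfrak m^2$, and the system has the prescribed first-order classes. If all equations (1) hold at $v$, part 1 gives a flat family over $k[\mathbf t]$.

Otherwise, let $r$ be the least degree of an equation that fails, say
$$
D_{G,H}(B)(v)\ne D_{G',H}(B)(v),\qquad p(B)=r.
$$
The equations are homogeneous, so $v\in X_M(k[\mathbf t]/\mathfrak m^r)$. Part 1 gives a lift modulo $\mathfrak m^r$.

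Lift its coefficient system to $k[\mathbf t]/\mathfrak m^{r+1}$, keeping the rank-one coordinates equal to $v$. There $\Delta_{G,H}(B)\ne\Delta_{G',H}(B)$. By Lemma 8(1), the obstruction class in degree $-\mathbf 1_B$ is nonzero. By Lemma 9, it is nonzero for every lift of the first-order deformation modulo $\mathfrak m^r$. So the obstruction order is exactly $r$. ∎

## 5. Proof of Corollary C

We use Wang's cyclic first-order classes, with a shorter second line. Let $N$ be the rank-three truncation of $U_{2,m}\oplus U_{2,2}$, with ground sets $Y=\mathbb Z/m$ and $Y'=\{a_0,a_1\}$. It is simple. It is connected, because any two points of $Y$ form a circuit with $Y'$. So $M=N^*$ is connected and cosimple, of corank three and rank $m-1$.

The hyperplanes of $N$ are $Y$, $Y'$, and the pairs $\{i,a\}$ with $i\in Y$ and $a\in Y'$. Define $v=\sum t_iv_i$ by
$$
c_{\{i+1,a_0\},\{i\}}=-t_i\qquad(i\in Y),
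$$
with all other coordinates zero. The class $\eta_i$ of $v_i$ has degree $-\mathbf e_i$.

We evaluate (1) at $v$. If $B\not\subseteq Y$, each determinant has a zero column. If $B\subseteq Y$ and $H=\{i,a\}$, then $\mathcal G_B(H)$ has the single member $\{a\}$, so there is no equation.

The remaining case is $B\subseteq Y$, $H=Y'$ and $G=\{a\}$. The $(i,j)$ entry of the matrix defining $D_{G,H}(B)$ is $t_j$ if $a=a_0$ and $i=j+1$, and is zero otherwise. Its determinant vanishes unless $a=a_0$ and $B=Y$, when it equals $(-1)^{m-1}t_1\cdots t_m$.

Thus the values of (1) at $v$ generate exactly the ideal $(t_1\cdots t_m)$. Theorem B(1) gives a flat family over $k[\mathbf t]/(t_1\cdots t_m)$, so every proper subcollection integrates. Theorem B(2) gives obstruction order $m$, both for the collection and for its sum. The classes are linearly independent by the argument ending §3.4. The same computation with $|Y'|=3$ shows that Wang's original classes also have obstruction order $m$.

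Finally, suppose that purely negative classes of some matroid have obstruction order $m$. By Theorem B, there are a set $B$ with $p(B)=m$ and a hyperplane $H$ disjoint from $B$ that contains two distinct colines. Then $|H|\ge2$, so $|E|\ge m+2$. ∎
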